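\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\DN}{\Lambda}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title[Boundary determination for a fractional Calder\'on problem]{A short proof of boundary determination for a fractional Calder\'on problem with local boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimperlein and Goffeng showed that the local Dirichlet-to-Neumann operator of a fractional power of a Schr\"odinger operator determines the boundary Taylor series of the potential. We give a shorter proof. The first difference between the symbols for two potentials is read off from a one-line recursion for boundary layers, and a reflection inequality shows that it does not vanish.
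\end{abstract}

\maketitle

Calder\'on's problem \cite{cal80} is to recover a coefficient of an elliptic equation from the Dirichlet and Neumann data of its solutions. A basic first step is to recover the Taylor series of the coefficient at the boundary. For the conductivity equation this was done by Kohn and Vogelius \cite{KV}, and through the symbol of the Dirichlet-to-Neumann operator in \cite{LU,SU}.

For fractional equations, sources are usually placed in the exterior of the domain, as in \cite{ghosh,GSU}. Gimperlein and Goffeng \cite{GG} recently posed a problem in which both sources and measurements are on the boundary, and proved boundary determination for it. The purpose of this article is to simplify their proof.\\

Let $(M,g)$ be a complete Riemannian manifold of bounded geometry and dimension $n\geq2$, and let $\Omega\subset M$ be a bounded, connected, smooth domain. Both are known. Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. For $V\in C_c^\infty(M)$ and $\alpha\in(0,1]$, put $P=(\Delta+V)^\alpha$, where $\Delta\geq0$ is the Laplace--Beltrami operator. We look for $u$ supported in $\overline\Omega$ with
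\begin{equation}\label{prob}
r^+Pu=0,\qquad \gamma_0(d^{1-\alpha}u)=f.
\end{equation}
As in \cite{GG}, it is understood that the power is defined and that \eqref{prob} is well posed. Then
$$\DN_{\alpha,V}f:=\alpha\,\gamma_1(d^{1-\alpha}u)$$
is a classical pseudodifferential operator of order $1$ on $\partial\Omega$ \cite[Theorem 6.1]{G18}. We write its complete symbol as $s\sim s_1+s_0+s_{-1}+\cdots$. The result we prove is \cite[Theorem 1]{GG}:

\begin{thm*}\label{main}
Let $\alpha,\tilde\alpha\in(0,1]$, $k\geq0$, and let $U\subseteq\partial\Omega$ be open. If the symbols of $\DN_{\alpha,V}$ and $\DN_{\tilde\alpha,\tilde V}$ have the same first $k+2$ terms on $U$, then $\alpha=\tilde\alpha$ and $\partial_\nu^jV=\partial_\nu^j\tilde V$ on $U$ for $0\leq j\leq k-1$.
\end{thm*}

Since $\Omega$ is connected, the identity theorem then gives:

\begin{cor*}
If $M$, $V$ and $\tilde V$ are analytic near $\overline\Omega$ and $\DN_{\alpha,V}=\DN_{\tilde\alpha,\tilde V}$, then $\alpha=\tilde\alpha$ and $V=\tilde V$ in $\Omega$.
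\end{cor*}

The proof in \cite{GG} tracks the derivatives of $V$ through the resolvent, the fractional power, a Wiener--Hopf factorization of the complete symbol of $P$, and Grubb's formula for $s$. It then computes a generating function for the resulting constants, and deduces from a recursion that they are nonzero. We instead compare two potentials, so that only the first term in which they differ has to be followed. Neither the factorization of the complete symbol nor Grubb's formula is used. The constants need not be computed either: they are moments of a positive function on $\R$ that is larger at $y>0$ than at $-y$.

Several ingredients come from earlier work. The use of rationality in the normal covariable, and of a first variation on the half-line, is taken from \cite{GG}. Oscillating approximate solutions are a standard tool for boundary determination \cite{KY,KV,NT}, and \cite{GG} announces separate work on CGO-like solutions for the present problem. The profiles \eqref{profile} appear in \cite[Section 3]{G18}, and solving with them is the elementary constant coefficient case of the Wiener--Hopf method. Formula \eqref{bala} is a differentiated form of Balakrishnan's formula \cite{Bal}.\\

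\noindent\emph{Notation:} We write $r^+$ for restriction to $\Omega$, $\nu$ for the inward unit normal, $\gamma_0w=w|_{\partial\Omega}$ and $\gamma_1w=\gamma_0\partial_\nu w$. Functions on $\Omega$ are extended by zero. Further, $D=-i\partial$, $\hat v(\tau)=\int\e^{-iy\tau}v(y)\,\rd y$, $\langle\tau\rangle=(1+\tau^2)^{1/2}$, and $q*q'=\sum_\beta\frac1{\beta!}\partial_\xi^\beta q\,D_x^\beta q'$. Powers are principal branches.

\section{Set-up and outline}

Let $A=\Delta+V$ and $P=A^\alpha$. As in \cite{GG}, one may add a fixed first-order operator to $\Delta$, with no change in what follows. The proof rests on two published facts about $P$.

The first is Seeley's formula \cite{See}, see also \cite[\S11]{Sh}. In local coordinates, let $a=|\xi|_x^2+a_1+a_0$ be the symbol of $A$. Let $b=\sum_jb_{-2-j}(x,\xi,\lambda)$ be the formal solution of $(a-\lambda)*b=1$, where $\lambda$ has order $2$. Then $P$ is a classical pseudodifferential operator with symbol $p\sim\sum_jp_{2\alpha-j}$, where
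\begin{equation}\label{seeley}
p_{2\alpha-j}=-\frac1{2\pi i}\oint\lambda^\alpha b_{-2-j}\,\rd\lambda
\end{equation}
and the contour is a small positively oriented circle around $|\xi|_x^2$.

The second is Grubb's regularity theory \cite[Theorems 2, 4 and 5]{G15}. For smooth $f$, the solution of \eqref{prob} lies in $d^{\alpha-1}C^\infty(\overline\Omega)$, and $w\mapsto r^+P(d^\alpha w)$ is a Fredholm operator on $C^\infty(\overline\Omega)$. This operator is injective because \eqref{prob} is well posed. By the open mapping theorem, there are $C$ and $k_0$ such that
\begin{equation}\label{apriori}
\sup|w|\leq C\|r^+P(d^\alpha w)\|_{C^{k_0}(\overline\Omega)},\qquad w\in C^\infty(\overline\Omega).
\end{equation}

Fix $x_0\in U$ and boundary normal coordinates $(x',x_n)\in X=X'\times(-\varepsilon,\varepsilon)$ around $x_0$, with $X'\subseteq U$ and $d=x_n$ on $\Omega\cap X=\{x_n>0\}$. Take $\chi\in C_c^\infty(X')$ equal to $1$ near $x_0$, and $\theta\in C_c^\infty(X)$ equal to $1$ near $\supp\chi\times\{0\}$. Fix $\eta\in\R^{n-1}\setminus\{0\}$ and put
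$$\sigma=|\eta|_{(x',0)},\qquad z_\pm=\sigma\pm i\tau,\qquad \rho=z_+z_-=|(\eta,\tau)|^2_{(x',0)}.$$
For $0<h\leq1$, an amplitude $\phi(x',\tau)$ defines the \emph{boundary layer}
$$I_h\phi(x)=\frac1{2\pi}\int_\R\e^{i(x'\cdot\eta+x_n\tau)/h}\phi(x',\tau)\,\rd\tau,$$
understood as a distribution. The Gamma integral gives
\begin{equation}\label{profile}
I_h\big(c(x')z_+^{-\mu}\big)=\frac{c(x')}{\Gamma(\mu)}\,\e^{ix'\cdot\eta/h}\,(x_n/h)_+^{\mu-1}\,\e^{-\sigma x_n/h},\qquad\mu>0.
\end{equation}

Let $\mathcal R$ consist of the finite sums of terms $c(x')\tau^j\rho^{-l}$, with $j,l\geq0$ and $c$ smooth and supported in $\supp\chi$. We write the principal part of $R\in\mathcal R$ at its pole $\tau=i\sigma$ as
$$\Pi R=\sum_{l\geq1}c_l(x')z_+^{-l}\in\mathcal R,\qquad\text{and put}\qquad\res R:=c_1=i\operatorname{Res}_{\tau=i\sigma}R.$$
The proof has three steps.\\

\noindent\textbf{Step 1: Action of $P$ on boundary layers (Subsection \ref{step1}).} On amplitudes, $h^{2\alpha}P$ acts as a power series $\rho^\alpha+hP_1+h^2P_2+\cdots$.\\

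\noindent\textbf{Step 2: Symbol of $\DN_{\alpha,V}$ (Subsection \ref{step2}).} Cancelling the pole at $i\sigma$ order by order solves \eqref{prob}. The residues are the terms of $s$.\\

\noindent\textbf{Step 3: Comparison of two potentials (Section \ref{step3}).} If $V-\tilde V$ vanishes to order $m$ at the boundary, then $s_{-m-1}-\tilde s_{-m-1}$ is a nonzero multiple of $\partial_\nu^m(V-\tilde V)$.

\section{The symbol of $\DN_{\alpha,V}$}

\subsection{Step 1: Action of $P$ on boundary layers}\label{step1}

Let $t=i\partial_\tau$. To a formal symbol $q=\sum_{j\geq0}q_{\mu-j}$ we associate the formal power series
\begin{equation}\label{rescale}
q^h=\sum_{j,l,\beta}\frac{h^{j+l+|\beta|}}{l!\,\beta!}\;t^l\circ(\partial_{x_n}^l\partial_{\xi'}^\beta q_{\mu-j})(x',0,\eta,\tau)\,D_{x'}^\beta,
\end{equation}
whose coefficients are differential operators in $(x',\tau)$. This is the Taylor expansion of $\sum_jh^jq_{\mu-j}(x',ht,\eta+hD_{x'},\tau)$, with $x'$ and $t$ ordered to the left. The operators $(x',ht)$ and $(\eta+hD_{x'},\tau)$ have the same commutation relations as $x$ and $hD_x$. Reordering a product is therefore done by the Leibniz formula, that is, $(q*q')^h=q^hq'^h$.

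In particular $(a^h-\lambda)b^h=1$, and \eqref{seeley} becomes
\begin{equation}\label{ph}
p^h=:\sum_{j\geq0}h^jP_j=-\frac1{2\pi i}\oint\lambda^\alpha(a^h-\lambda)^{-1}\,\rd\lambda,
\end{equation}
with a small circle around $\rho$ as contour.

\begin{lem}\label{rational}
We have $P_0=\rho^\alpha$, and each $P_j$ maps $z_+^{-\alpha}\mathcal R$ into $z_-^\alpha\mathcal R$.
\end{lem}

\begin{proof}
We have $a^h=\rho+O(h)$, with coefficients polynomial in $\tau$. Expand $(a^h-\lambda)^{-1}$ in a Neumann series. Its leading term is $(\rho-\lambda)^{-1}$, and each term is a differential operator whose coefficients are sums of functions $c(x')\tau^k(\rho-\lambda)^{-l-1}$. The integral \eqref{ph} turns $(\rho-\lambda)^{-l-1}$ into a constant times $\rho^{\alpha-l}$. Finally, derivatives preserve $z_+^{-\alpha}\mathcal R$, and $\rho^\alpha z_+^{-\alpha}=z_-^\alpha$.
\end{proof}

\begin{lem}\label{pole}
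Let $R\in\mathcal R$. On $\{x_n>0\}$, the boundary layer $I_h(z_-^\alpha R)$ is $O(h^{-k})$ in $C^k$, it is $O(h^\infty)$ with all derivatives where $\theta\neq1$, and it vanishes if $\Pi R=0$.
\end{lem}

\begin{proof}
Subtract from $z_-^\alpha R$ its principal part at $i\sigma$, which is zero if $\Pi R=0$. The difference is holomorphic and polynomially bounded in $\operatorname{Im}\tau\geq0$. By the Paley--Wiener theorem, its boundary layer is supported in $x_n\leq0$. To the principal part we apply \eqref{profile} with integer $\mu$.
\end{proof}

The next lemma shows that the series \eqref{ph} describes the operator $P$ itself.

\begin{lem}\label{expansion}
Let $\phi$ be a finite sum of terms $c(x')z_+^{-\alpha-l}$, with $l\in\{0,1,\ldots\}$ and $c$ smooth and supported in $\supp\chi$. For all $N$ and $k$,
$$h^{2\alpha}r^+P(\theta I_h\phi)=\sum_{j<N}h^j\,r^+\theta I_h(P_j\phi)+O(h^{N-k})\quad\text{in }C^k(\overline\Omega).$$
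\end{lem}

\begin{proof}
The $j$-th term is $O(h^{j-k})$ by Lemmas \ref{rational} and \ref{pole}, so we may assume $N\geq k+4$. Take $\psi\in C_c^\infty(X)$ equal to $1$ near $\supp\theta$. The operator $(1-\psi)P\theta$ has a smooth kernel. By \eqref{profile} and integration by parts in $x'$, it contributes $O(h^\infty)$. We regard $Q=\psi P\theta$ as an operator on $\R^n$. Its symbol $q$ has compact support in $x$, and has the same homogeneous terms as $p$ near $\supp\chi\times\{0\}$.

Apply $Q$ under the integral defining $I_h\phi$. The functions $\phi(\cdot,\tau)$ are bounded in $C_c^\infty(X')$, and $\xi=(\eta,\tau)/h$ has size comparable to $\langle\tau\rangle/h$. The composition formula for $Q$ and multiplication by $\phi(\cdot,\tau)$ thus gives
$$h^{2\alpha}\e^{-ix\cdot\xi}Q(\e^{ix\cdot\xi}\phi)=\sum_{j+|\beta|<N}\frac{h^{j+|\beta|}}{\beta!}\,\partial_{\xi'}^\beta q_{2\alpha-j}(x,\eta,\tau)\,D_{x'}^\beta\phi+O\big(h^N\langle\tau\rangle^{2\alpha-N}\big),$$
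with the same bound for each $x$-derivative of the remainder.

The $(j,\beta)$ term is a symbol in $\tau$ of order at most $2\alpha-j-|\beta|$. Taylor expand it in $x_n$, with a remainder divisible by $x_n^{N-j-|\beta|}$. Integration by parts in $\tau$ replaces each factor $x_n$ by $ht$. By \eqref{rescale}, the Taylor polynomials give exactly $\sum_{j<N}h^jI_h(P_j\phi)$. Since $t$ lowers the order in $\tau$ by one, the Taylor remainders also become $O(h^N\langle\tau\rangle^{2\alpha-N})$, with all $x$-derivatives.

Each derivative of $\e^{ix\cdot\xi}$ costs a factor $\langle\tau\rangle/h$, and $2\alpha-N+k\leq-2$. Hence the remainders integrate to $O(h^{N-k})$ in $C^k$. By Lemma \ref{pole}, inserting $\theta$ in the main terms changes them by $O(h^\infty)$ on $x_n>0$.
\end{proof}

\subsection{Step 2: Symbol of $\DN_{\alpha,V}$}\label{step2}

Put $\phi_0=\chi z_+^{-\alpha}$ and, for $j\geq1$,
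\begin{equation}\label{recursion}
R_j=z_-^{-\alpha}\sum_{l=1}^jP_l\phi_{j-l},\qquad\phi_j=-z_+^{-\alpha}\,\Pi R_j.
\end{equation}
By Lemma \ref{rational} and induction, $R_j\in\mathcal R$, and each $\phi_j$ has the form required in Lemma \ref{expansion}.

\begin{prop}\label{symbol}
Near $x_0$, we have $s_1(x',\eta)=-\alpha\sigma$ and $s_{1-j}(x',\eta)=-\res R_j$ for $j\geq1$.
\end{prop}

\begin{proof}
The sum $\sum_{l=0}^jP_l\phi_{j-l}$ equals $\chi z_-^\alpha$ for $j=0$, and $z_-^\alpha(R_j-\Pi R_j)$ for $j\geq1$. It has no pole at $i\sigma$, so its boundary layer vanishes on $x_n>0$ by Lemma \ref{pole}. By Lemma \ref{expansion}, the function
$$u_h=\Gamma(\alpha)\,h^{\alpha-1}\,\theta\sum_{j<N}h^jI_h\phi_j$$
therefore satisfies $r^+Pu_h=O(h^{N-k_0-2})$ in $C^{k_0}(\overline\Omega)$. By \eqref{profile}, $u_h$ lies in $d^{\alpha-1}C^\infty(\overline\Omega)$, its Dirichlet datum is $f_h=\chi\e^{ix'\cdot\eta/h}$, and
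\begin{equation}\label{neumann}
\e^{-ix'\cdot\eta/h}\,\alpha\gamma_1(d^{1-\alpha}u_h)=-h^{-1}\alpha\sigma\chi-\sum_{1\leq j<N}h^{j-1}\res R_j.
\end{equation}

Let $u$ solve \eqref{prob} with $f=f_h$. Then $u-u_h=d^\alpha w$ with $w\in C^\infty(\overline\Omega)$, and \eqref{apriori} gives
$$\DN_{\alpha,V}f_h-\alpha\gamma_1(d^{1-\alpha}u_h)=\alpha\gamma_0w=O(h^{N-k_0-2}).$$
As $N$ is arbitrary, \eqref{neumann} is the asymptotic expansion of $\e^{-ix'\cdot\eta/h}\DN_{\alpha,V}f_h$. Near $x_0$, where $\chi=1$, this expansion is also $\sum_jh^{j-1}s_{1-j}(x',\eta)$.
\end{proof}

\section{Comparison of two potentials}\label{step3}

\subsection{The first difference}

We mark the objects belonging to $\tilde V$ with a tilde. For $m\geq0$, define
$$T_m=\frac1{2\pi i}\oint\lambda^\alpha(\rho-\lambda)^{-1}\,t^m\,(\rho-\lambda)^{-1}\,\rd\lambda,\qquad F_m=z_-^{-\alpha}\,T_m(z_+^{-\alpha}).$$
Here $T_m$ is a differential operator in $\tau$ alone. As in Lemma \ref{rational}, $F_m$ is rational in $\tau$, with poles only at $\pm i\sigma$.

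\begin{prop}\label{difference}
Suppose that $\alpha=\tilde\alpha$ and $V-\tilde V=x_n^mW(x')+O(x_n^{m+1})$ on $X$. Then, near $x_0$,
$$(s_{-m-1}-\tilde s_{-m-1})(x',\eta)=-W(x')\res F_m.$$
\end{prop}

\begin{proof}
By \eqref{rescale}, $a^h-\tilde a^h=h^{m+2}Wt^m+O(h^{m+3})$. The resolvent identity and \eqref{ph} give
$$p^h-\tilde p^h=h^{m+2}\,WT_m+O(h^{m+3}).$$
The recursion \eqref{recursion} now yields $\phi_j=\tilde\phi_j$ for $j\leq m+1$, and then $R_{m+2}-\tilde R_{m+2}=\chi WF_m$. Apply Proposition \ref{symbol}.
\end{proof}

\subsection{Positivity}

It remains to see that the factor in Proposition \ref{difference} is not zero.

\begin{lem}\label{positive}
For all $\alpha\in(0,1]$ and $m\geq0$, we have $\res F_m>0$.
\end{lem}

\begin{proof}
Fix $x'$. If $\alpha=1$, then $T_m=t^m$, so $F_m=m!\,z_-^{-1}z_+^{-m-1}$ and $\res F_m=m!\,(2\sigma)^{-m-1}$.

Let $\alpha<1$. The integrand of $T_m$ is $O(|\lambda|^{\alpha-2})$, so we may deform the contour onto the negative axis:
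\begin{equation}\label{bala}
T_m=\frac{\sin\pi\alpha}\pi\int_0^\infty\lambda^\alpha(\rho+\lambda)^{-1}\,t^m\,(\rho+\lambda)^{-1}\,\rd\lambda.
\end{equation}
Define $v_\lambda$ by $\hat v_\lambda=(\rho+\lambda)^{-1}z_+^{-\alpha}$. Explicitly, with $\omega=(\sigma^2+\lambda)^{1/2}$,
\begin{equation}\label{vlambda}
v_\lambda(y)=\frac1{2\omega\Gamma(\alpha)}\int_0^\infty\e^{-\omega|y-z|}\,z^{\alpha-1}\e^{-\sigma z}\,\rd z.
\end{equation}
Since $z_-=\overline{z_+}$ for real $\tau$, formula \eqref{bala} gives
$$F_m=\frac{\sin\pi\alpha}\pi\int_0^\infty\lambda^\alpha\,\overline{\hat v_\lambda}\;t^m\hat v_\lambda\,\rd\lambda.$$
The integrand is bounded by $C\lambda^\alpha(\rho+\lambda)^{-2}\rho^{-\alpha}$, whose integral in $\lambda$ is $C'\rho^{-1}=O(\tau^{-2})$. The theorems of Cauchy, Fubini and Plancherel therefore apply, and
$$\res F_m=\frac1{2\pi}\int_\R F_m\,\rd\tau=\frac{\sin\pi\alpha}\pi\int_0^\infty\lambda^\alpha\int_\R y^m\,v_\lambda(y)^2\,\rd y\,\rd\lambda.$$
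For $y,z>0$ we have $|y-z|<|-y-z|$. Thus \eqref{vlambda} shows that
$$v_\lambda(y)>v_\lambda(-y)>0,\qquad y>0.$$
The inner integral is therefore positive, whether $m$ is even or odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{symbol}, $s_1=-\alpha|\xi'|$, so $\alpha=\tilde\alpha$. Let $0\leq m\leq k-1$, and assume inductively that $\partial_\nu^j(V-\tilde V)=0$ on $U$ for all $j<m$. Then Proposition \ref{difference} applies at every $x_0\in U$, with $W=\partial_\nu^m(V-\tilde V)/m!$. The term $s_{-m-1}$ is among the first $k+2$, so $W(x_0)\res F_m=0$. By Lemma \ref{positive}, $W(x_0)=0$, which completes the induction.
\end{proof}

\begin{remark}
In the notation of \cite[Theorem 2.8]{GG}, $\res F_m=-m!\,c_{m+2}(\alpha)\,\sigma^{-m-1}$. For example, $F_0=\alpha/\rho$ gives $\res F_0=\alpha/(2\sigma)$, in agreement with $c_2(\alpha)=-\alpha/2$. The exact values of all the $c_j(\alpha)$ are found in \cite[Proposition 3.1]{GG}; Theorem \ref{main} does not require them.
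\end{remark}

\end{document}
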